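# The Displacement Exponent and the Flux Profile of the One-Dimensional Bean Critical State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional flux line model of Barford, Beere and Steer, with parabolic pinning wells, is solved in the limit of a large driving force $F$. We prove that the distribution of distances moved in avalanches has local exponent $-1$ on almost all of a range of order $F^{1/2}$ decades, and we find the amplitude and logarithmic correction of this law within a single avalanche. The exponent is caused by elastic screening. It survives the removal of every avalanche from the data, so it does not by itself indicate self-organised criticality. We also prove that the flux profile is parabolic and calculate the critical pinning force exactly.

---

A type II superconductor carries a current without loss only while its flux lines are held by defects. When flux is pushed in from the surface, the lines advance until the gradient of their pressure is just supported by the pinning forces. The result is the Bean critical state [1]. A microscopic theory of this state should say how large a gradient the defects support, and how the lines move as the state is built up.

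Barford, Beere and Steer [2] studied both questions by simulating a chain of vortices with the interactions of Pla and Nori [3]. For 192 vortices they found a displacement distribution with exponent $-1$, which they read as a sign of self-organised criticality [4]. They also found the parabolic profile which follows if the pinning force is assumed independent of density [5]. Related simulations were reported in one dimension [6] and in two [7,8], and coarse-grained models followed [9]. Olson, Reichhardt and Nori [8] explained a similar exponent heuristically by the small motions of vortices inside their wells. Two older ideas are also relevant. Campbell [10] showed that pinning screens a small disturbance exponentially, and strong pinning theory [11,12] obtains the critical force and the screening length by treating the defects as independent. We know of no proof of either finding of [2].

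Here we prove both, with explicit constants. We keep the interaction of each vortex with all its neighbours, whose number grows with $F$. We assume neither a constant pinning force nor that the defects act independently.

We first specify the model. The range of the vortex repulsion is the unit of length, and the largest pinning force is the unit of force. Put $\phi(x)=\max(1-x,0)$ and $U(x)=\phi(|x|)^2/2$. The pair potential is $aU$, with $a>0$. The pinning force is
$$
g(x)=-(x-X_\alpha)/\xi\quad\text{for } X_\alpha-\xi<x\le X_\alpha+\xi,\qquad \alpha=1,2,\dots, \tag{1}
$$
and zero elsewhere. Its potential $V$ vanishes outside the wells. The pinning strength of [2] is $\eta=\xi/a$. We call the points $e=X_\alpha\pm\xi$ *edges*. Then $g'=\sum_e\delta_e-\kappa$, where $\kappa=1/\xi$ in the wells and $\kappa=0$ outside.

The spacings $X_{\alpha+1}-X_\alpha$, with $X_0=0$, are independent and have mean $1/\nu$. Their common law lives on an interval $[\ell_-,\ell_+]$ with $\ell_->2\xi$, where its density lies between two positive constants. Vortices are labelled from the front, so that $\Lambda=x_1>x_2>\dots>x_N$. The force on the $k$th is
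$$
H_k=a\sum_{j>k}\phi(x_k-x_j)-a\sum_{j<k}\phi(x_j-x_k)+g(x_k)+F\phi(x_k). \tag{2}
$$

The dynamics are overdamped. To *relax* the chain we iterate $x\to x+\gamma H(x)$ to its limit, with $0<\gamma<(aN+F+1/\xi)^{-1}$. Starting from an empty sample, $F$ is raised in increments $\Delta\le a$, each followed by relaxation. Then, as long as $F$ exceeds the outward force $S=a\sum_j\phi(x_j)$, a vortex is placed at $x=0$ and the chain is relaxed again [13]. As in [6], the motion caused by one entry is called an *avalanche*. The outcome of any relaxation is a *state*.

All four theorems hold for almost every arrangement of pins, as $F\to\infty$, uniformly in $\Delta$. The constants $c,C>0$ may depend on $a$, $\xi$ and the spacing law. We write $\mathcal L=\ln F$.

Consider first the distances moved. We call $\ln(1/d)$ the *level* of a displacement $d$. Fix a bin width $h>0$, and let $\mathcal N(s)$ count the recorded displacements with level in $[s,s+h)$. A distribution proportional to $d^{-\theta}$ has $\mathcal N(s+h)/\mathcal N(s)=e^{(\theta-1)h}$, so the exponent $-1$ corresponds to a ratio of one.

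**Theorem 1.** *Record the displacements of the vortices already present, in every avalanche up to force $F$. There is $c_1>0$ such that, for all but $o(F^{1/2})$ of the bins $s=h,2h,\dots$ with $s\le c_1F^{1/2}$,*
$$
\mathcal N(s+h)/\mathcal N(s)=1+o(1). \tag{3}
$$

The reason is visible in a single event. A *step* is the passage from a state $x$ at force $F$ to a later state $x'$ at force $F'\le F+a$. Put $d_k=x_k'-x_k$. A vortex *slips* if $[x_k,x_k')$ contains an edge. It is *regular* if $\mathcal L^{60}\le k\le N-F\mathcal L^4$, and larger labels form the *surface zone*. A *quiet stretch* is a maximal run of regular vortices that do not slip. We measure position along the chain by
$$
t_k=4\,(ak/3)^{1/2}. \tag{4}
$$

**Theorem 2.** *For every $\varepsilon>0$ there is $T$ such that the following holds in every step at large $F$. Each quiet stretch consists, in order, of an end piece, a flank, a middle piece, a second flank and a second end piece, any of which may be empty. The three pieces have $t$-length at most $T$. On each flank,*
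$$
\big|\ln(d_k/d_j)\mp(t_k-t_j)\big|\le\varepsilon\,(1+|t_k-t_j|), \tag{5}
$$
*with the sign for which $d$ decreases away from the adjoining end. If no vortex ahead of the stretch slips, only the end pieces and the flank decreasing towards the front are present.*

Since $dk/dt=3t/8a$, every flank carries its own $1/d$ law. Ahead of the foremost slip, where $t\gg\mathcal L^{30}$, the number of vortices per unit displacement, averaged over a bin, is asymptotically
$$
\frac{3}{8a}\,\frac{\ln(d/d_0)}{d}. \tag{6}
$$
Here $d_0$ is the displacement of the first regular vortex. The coefficient depends on neither the density nor the width of the pins.

In [2] the displacements were recorded once per increment of $F$. For slow driving this histogram can be found in closed form.

**Theorem 3.** *Record the total displacements in each increment up to force $F$, where $F^{-p}\le\Delta=o(F^{-4})$ for some fixed $p$. Let $t_F=\frac83\,6^{1/4}\nu^{-1/2}F^{3/2}$. Uniformly for $\mathcal L^6\le s\le t_F$,*
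$$
\mathcal N(s)=\frac{6^{1/4}hF^{5/2}}{a\Delta\sqrt\nu}\left[\frac25-\frac{s}{t_F}+\frac35\Big(\frac{s}{t_F}\Big)^{5/3}+o(1)\right]. \tag{7}
$$
*The same formula holds if all increments containing a slip or an entry are deleted.*

Our last result concerns the density $\rho(x)$, which is half the number of vortices in $(x-1,x+1]$.

**Theorem 4.** *Uniformly over the states at force $F$ and over $\mathcal L^3\le x\le\Lambda-\mathcal L^{27}$,*
$$
\rho(x)\sim\frac{\sqrt{3\nu(\Lambda-x)}}{a},\qquad \Lambda\sim\frac{2F^2}{\nu},\qquad N\sim\frac{4\sqrt6}{3}\,\frac{F^3}{a\nu}. \tag{8}
$$
*The critical pinning force per unit length is $\nu/2a$.*

To prove these statements we begin with the profile, on which the others depend. The first lemma is a form of Middleton's no-passing rule [14].

**Lemma 1.** *(a) Every relaxation increases to an equilibrium with $x_1>\dots>x_N>0$, and every state has $|F-S|\le2a$.*

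*(b) Let $x$ be a state, and let $0\le z\le x$ componentwise, with $z\ne x$. There is a $k$ with $z_k<x_k$ such that $H_k(z)>0$, and this remains true when $z_k$ is replaced by any $w\in[0,z_k]$.*

*Proof.* (a) The function $g(x)+x/\xi$ is non-decreasing, so the relaxation map is monotone in every coordinate. It sends a gap $\delta\ge0$ to at least $\delta[1-\gamma(aN+F+1/\xi)]+2a\gamma\phi(\delta)>0$. Raising $F$ or adding a vortex does not lower any $H_k$. Each relaxation therefore starts with $H\ge0$, and its iterates increase.

Let $x$ be the preceding state and $X$ a pin centre far ahead of it. After an entry, $y=(X,x_1,\dots,x_N)$ is an equilibrium. After an increment, $y=(X,x_1,\dots,x_{N-1})$ has $H(y)\le0$, because $\Delta\phi(x_k)\le a\phi(x_k-x_N)$. In either case $y$ bounds all the iterates. Their limit $x'$ is an equilibrium since $g$ is left-continuous. It is strictly ordered, since coincident neighbours would have $H_k-H_{k+1}=2a$.

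We have also shown that $x'_{k+1}\le x_k$. Hence an avalanche changes $S$ by an amount in $[0,a]$, and the relaxation after an increment changes it by an amount in $[-a,0]$. Avalanches occur only when $S<F$ and increments only when $S\ge F$. The bound on $F-S$ follows by induction.

(b) Take the first iteration in the whole history at which some coordinate $k$ exceeds $z_k$. At this or an earlier iteration, vortex $k$ moved from a position at most $w$ to one beyond $w$, while all vortices present were bounded by $z$. By monotonicity the force on it at $w$ was then positive. Moving the others up to $z$, adding the later vortices and raising $F$ cannot reduce that force. ∎

The surface acts like $F/a$ vortices held at the origin. Accordingly, put
$$
n(x)=\frac Fa\,1_{x\ge0}+\#\{k:x_k\le x\},\qquad Mf(x)=\frac12\int_{x-1}^{x+1}f,
$$
$$
\rho=(Mn)',\qquad u=n-Mn,\qquad W=U*dn,\qquad \psi=u+g/2a .
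$$
For $x\ge1$ this $\rho$ is the density defined above. From $U''=1_{|x|<1}-2\delta$ we get $W'=-2u$, and the equilibrium conditions become
$$
\psi(x_k)=\tfrac12 . \tag{9}
$$
The function $u$ jumps by one at each vortex and falls at the rate $\rho$ in between. Also $u(0)=(F-S)/2a$, and $u=0$ beyond $\Lambda+1$. Thus $u$ is bounded and $W$ is Lipschitz on $[0,\infty)$, uniformly over all states. On the negative axis $|u|\le C(1+F)$.

We shall use the following consequences.

- $W$ is convex between vortices, and $F/2a\le W(0)\le C(1+F)$.
- The mass of $dn$ within distance 2 of a point $x\ge0$ is at most $C(1+W(x))$.
- Since $\rho\ge W$, the gaps are $O(1/W)$ wherever $W$ is large.

**Lemma 2.** *Every state has $N\le C(1+F)^3$, so only finitely many vortices enter at each force. If $F>2a$, then $\Lambda\le CF^2$ and*
$$
c(\Lambda-x)^{1/2}-C\le W(x)\le CF\qquad(0\le x\le\Lambda). \tag{10}
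$$

*Proof.* Fix labels $i<l$. Define $y_k=x_{k+1}$ for $i\le k<l$, and $y_k=x_k$ otherwise. Passing from $x$ to $y$ removes a vortex at $x_i$ and adds one at $x_l$. The total energy $E$ therefore satisfies
$$
E(y)-E(x)\le aW(x_l)-aW(x_i)+C .
$$

Put $\Gamma=C'(1+\max_{[x_l,x_i]}W)$. Choose $C'$ so large that $1/\Gamma$ is less than 1 and less than the distance between edges. Choose it also so that, for $y\le z\le x$ and $i\le k<l$, the slope of $H_k$ in its own coordinate is at least $-\Gamma$ on $[z_k-1,z_k]$. This is possible because $z$ interlaces $x$. Define
$$
b(w)=\sum_{e<w}\max\big(1-\Gamma(w-e),0\big),\qquad \tilde E(z)=E(z)+\sum_k\int_0^{z_k}b .
$$

Let $z$ minimise $\tilde E$ over $y\le z\le x$. If $z\ne x$, take $k$ from Lemma 1(b). The force $H_k$ is positive at $z_k$ and at the last edge up to $z_k$, and it jumps by one at that edge. Hence $H_k>b$ just to the right of $z_k$. Increasing $z_k$ would then lower $\tilde E$. So the minimiser is $x$, and $\tilde E(x)\le\tilde E(y)$ gives
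$$
aW(x_l)-aW(x_i)+C\ \ge\ \int_{x_l}^{x_i}b\ \ge\ \frac{c(x_i-x_l)-C}{\Gamma}.
$$

In particular $W(x_i)\le W(x_l)+C$ for all $i<l$. By convexity $\Gamma\le C(1+W(x_l))$. Taking $i=1$ now yields $(1+W(x_l))^2\ge c(\Lambda-x_l)$. The equilibrium of the last vortex gives $W(x_N)\le C(1+F)$. These inequalities bound the length of the chain by $C(1+F)^2$ and its density by $C(1+F)$, and so bound $N$.

A gap longer than 2 contains a zero of $W$ at distance 1 from its left end, so it lies within $C$ of $\Lambda$. If $F>2a$, then $S>0$ and $x_N<1$. The Lipschitz property now extends the bounds on $W$ to all of $[0,\Lambda]$. ∎

**Lemma 3.** *There is a fixed odd, finite signed measure $J$ with exponentially decaying tails such that*
$$
\rho=3W+J*u . \tag{11}
$$

*Proof.* Let $\nabla f(x)=[f(x+1)-f(x-1)]/2$. Then $\rho=\nabla n=M\rho+\nabla u$, and so $\rho=M^2\rho+(1+M)\nabla u$. The kernel of $M^2$ is at least $1/4$ on $[-1,1]$. It therefore equals $U/2+Q$, where $Q$ is even, non-negative, compactly supported and of mass $5/6$.

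Write $\frac56\delta-Q=Q_1'$, with $Q_1$ odd and compactly supported. Using $U*\rho=W-U'*u$ and $W'=-2u$, we find
$$
(\delta-Q)*(\rho-3W)=(1+M)\nabla u+(6Q_1-U'/2)*u .
$$
The kernel acting on $u$ is odd and compactly supported. Convolving with $\sum_{m\ge0}Q^{*m}$ gives (11). ∎

Call $\mathcal L^3\le x\le\Lambda-\mathcal L^{13}$ the *interior*. Within $O(\mathcal L^2)$ of it, (10) and (11) give $\rho=3W+O(1)\ge\mathcal L^6$. Hence, for bounded $|y-x|$,
$$
\rho(y)=\rho(x)+O(1),\qquad n(y)-n(x)=\rho(x)(y-x)+O(1). \tag{12}
$$
Across a gap which meets no edge, $\psi$ falls from $1/2$ to $-1/2$ with slope $-\rho(x)+O(1)$. Such a gap has length $1/\rho+O(\rho^{-2})$ and contributes $O(\rho^{-2})$ to $\int\psi$. The other gaps have length $O(1/\rho)$, and there are $O(1)$ of them per unit length. Thus, on every interval of bounded length in the interior,
$$
\int\psi=O(1/\rho),\qquad \int J*\psi=O(1/\rho). \tag{13}
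$$

Put $\mu=aW+V$, so that $\mu'=-2a\psi$. Equation (11) becomes
$$
\rho=3\mu/a+r+J*\psi,\qquad r=-3V/a-J*g/2a. \tag{14}
$$
By (13), $\mu$ changes by $O(1/\rho)$ per unit length. The function $r$ depends only on the pins. Let $\chi(x)=\int_{-\infty}^xr$.

A *block* is an interval containing $L=\lceil\mathcal L^2\rceil$ consecutive wells, with its ends midway between pins. Randomness enters only through the next lemma. Its uniformity in $\omega$ allows us to apply it to a density selected by the dynamics.

**Lemma 4.** *Almost surely the following hold as $F\to\infty$, uniformly over blocks in $[0,F^3]$ and over $L^2\le\omega\le F^2$. The block has length $(1+o(1))L/\nu$. The numbers $\omega e+\chi(e)$ become equidistributed modulo one, both over its left edges and over its right edges.*

*Proof.* Divide $[\ell_-,\ell_+]$ into $L$ equal cells, and condition on the cell occupied by every spacing. We have $\chi(e)=\sum_\beta Y(e-X_\beta)$ for a fixed function $Y$ with $|Y'(x)|\le Ce^{-c|x|}$. If $e$ belongs to pin $\alpha$, the conditioning fixes $e-X_\beta$ to within $C|\alpha-\beta|/L$. It therefore fixes $\chi(e)$ to within $C/L$.

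For an integer $q\ne0$, the corresponding Weyl sum is thus
$$
Z=\sum_\alpha c_\alpha\exp(2\pi iq\omega X_\alpha)
$$
up to $O(|q|)$, where the $c_\alpha$ have modulus one and are fixed by the conditioning. The conditioned spacings are independent, and each has density at least $cL$ on its cell. Since $\omega/L\to\infty$, their characteristic functions at $2\pi q\omega$ have modulus at most $1-c$. Revealing the spacings in order therefore changes the conditional mean of $Z$ by at most $2\sum_m(1-c)^m$ each time.

By Azuma's inequality, $|Z|>L^{7/8}$ has probability at most $4\exp(-cL^{3/4})$. Hoeffding's inequality gives the same bound for a deviation $L^{7/8}$ in the block length. It suffices to take $\omega$ on a grid of mesh $L^{-2}$. For given $L$ there are then at most $\exp(C\sqrt L)$ choices of block and $\omega$. The Borel–Cantelli lemma and Weyl's criterion complete the proof. ∎

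*Proof of Theorem 4.* Define the pressure by $P(x)=-\sum_{x_k>x}g(x_k)$. Summing the equilibrium equations shows that $P(x)$ is the total force transmitted across $x$. In particular $P(0)=FS/a=F^2/a+O(F)$. In the interior, by (12),
$$
P(x)=a\int_0^1[n(x)-n(x-y)]\,[n(x+1-y)-n(x)]\,dy=\frac{a\rho^2}{6}+O(\rho). \tag{15}
$$

Let $I$ be a block in the interior. Since $dn=\rho\,dx+du$, integration by parts gives
$$
\sum_{x_k\in I}g(x_k)=\int_Ig\rho+\int_I\kappa u-\sum_{e\in I}u(e).
$$
Over each well the integrals of $g$, $gV$ and $\kappa g$ vanish. Since $J$ is odd, $\int_Ig\,(J*g)$ reduces to a boundary term of order one. By (13) and (14), the two integrals on the right are therefore $O(1+L/\rho)=O(1)$. Also $g=0$ at left edges and $g=-1$ at right edges. The fall in pressure across the block is thus
$$
\frac{L}{2a}+\sum_{e\in I}\psi(e)+O(1). \tag{16}
$$

To evaluate the sum, let $x_{k+1}\le e<x_k$. The function $\psi$ decreases on $[x_{k+1},e]$, so $\psi(e)\le1/2$. Now apply Lemma 1(b) with only vortex $k$ moved back to $e$. This gives $2a\psi(e)+a\phi(x_k-e)>0$, so $\psi(e)>-1/2$. Hence $\psi(e)$ is the representative in $(-1/2,1/2]$ of $F/a+g(e)/2a-Mn(e)$ modulo one.

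Integrating (14) gives
$$
Mn(e)=\text{const}+\omega e+\chi(e)+O(L^2/\rho),
$$
where $\omega$ is the value of $3\mu/a$ at one end of the block. The error tends to zero, so Lemma 4 shows that the sum in (16) is $o(L)$. The pressure therefore falls by $(1+o(1))\nu/2a$ per unit length across every interior block.

As $W$ is Lipschitz and $W(\Lambda+1)=0$, we have $\Lambda\ge cF$, and only $O(\mathcal L^{26})$ vortices lie ahead of the interior. Summing over blocks and using (15),
$$
a\rho(x)^2/6\sim P(x)\sim\nu(\Lambda-x)/2a
$$
in the stated range. Only $O(F\mathcal L^3)$ vortices lie behind the interior, so $\nu\Lambda/2a\sim P(0)\sim F^2/a$. Integrating $\rho$ gives $N$. ∎

The same integration shows that a regular vortex has
$$
\rho(x_k)\sim\Big(\frac{9\nu k}{2a^2}\Big)^{1/3},\qquad \rho\lambda\sim\frac{3t_k}{8a}=\frac{dk}{dt},\qquad\text{where }\ \lambda=\Big(\frac{a\rho}{6\nu}\Big)^{1/2}. \tag{17}
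$$
This holds in both states of a step. Thus $t$ measures distance from the front in units of $\lambda$, which will turn out to be the local Campbell length.

We turn to the displacements. Subtracting the equilibrium equations of the two states gives the exact relation
$$
a\sum_{j\le N}c_{kj}(d_j-d_k)=\kappa_kd_k-\sigma_k . \tag{18}
$$
Here $c_{kj}=c_{jk}\in[0,1]$ is a secant slope of $-\phi$. It is 1 if the pair is within unit distance in both states, and 0 if in neither. The coefficient $\kappa_k\in[0,1/\xi+F]$ collects the restoring forces of the wells and the surface. The source $\sigma_k\ge0$ is the number of edges crossed, plus the force of the newly entered vortices, plus $(F'-F)\phi(x_k')$. In a quiet stretch $\sigma_k=0$ and $\kappa_k=\kappa(x_k+)$.

For $k\ge\mathcal L^{60}$ the gaps are $O(k^{-1/3})$ in both states, so $c_{kj}=1$ for $|j-k|\le ck^{1/3}$. Each vortex has $O(F)$ partners. Equation (18) then gives $d_k\ge cd_j/F$ for such pairs, and hence
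$$
d_k\ge c\,\sigma_k/F,\qquad |\ln(d_k/d_j)|\le C\mathcal L\,\big(1+|k^{2/3}-j^{2/3}|\big)\qquad(j,k\ge\mathcal L^{60}). \tag{19}
$$
These displacements are all positive. Indeed $x_N=O(1/F)$, so either $d_N\ge1/4$ or $\phi(x_N')\ge1/2$. It follows that $d_N\ge c/F$ if the step includes an entry, and $d_N\ge c\Delta/F$ otherwise.

Let $D$ be the step function equal to $d_k$ on $[x_k,x_{k-1})$.

**Lemma 5.** *(a) For each $R$ there is $C_R$ such that, at large $F$, $D(x\pm\delta)\le C_RD(x)$ whenever $0\le\delta\le R\lambda$ and $[x-\delta-C,\,x+\delta+C]$ lies in a quiet stretch.*

*(b) Take any sequence of steps with $F\to\infty$, and points $x_0$ whose $t$-distance from both ends of their quiet stretch tends to infinity. Along a subsequence,*
$$
D(x_0-\lambda\tau)/D(x_0)\to Ae^{\tau}+(1-A)e^{-\tau}
$$
*locally uniformly in $\tau$, for some $A\in[0,1]$.*

*Proof.* We work at distance at least $C$ from the ends of the stretch. The last vortex before an edge does not slip, so it moves by $O(1/\rho)$. Between two consecutive such vortices, (12) makes the positions in both states affine in the label up to $O(1/\rho)$. Hence every $d_k$ is $O(1/\rho)$.

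It follows that $c_{kj}=1$ for $|x_j-x_k|\le1-C/\rho$, and $c_{kj}=0$ for $|x_j-x_k|\ge1+C/\rho$. With the gap lengths found above (13), we obtain for $x\in[x_k,x_{k-1})$
$$
a\sum_jc_{kj}(d_j-d_k)=2a\rho(x)\,(M-1)D(x)+O\Big(\operatorname*{osc}_{[x-2,x+2]}D\Big). \tag{20}
$$
This estimate is valid with any array in place of $d$.

(a) By (18), $d_k$ is at most a constant times the average of $d$ within distance $1.1$ of $x_k$. It is also at least a constant times the average within $0.9$. Applying the lower bound twice extends it to the average within $1.5$. So $d_j\le Cd_k$ for $|x_j-x_k|\le1/4$, which proves (a) for bounded $\delta$.

For larger $\delta$, fix $\beta$ with $\beta^2>R^2/\nu\xi$ and suppose $\delta\ge\beta$. Put $v(y)=e^{\beta(y-x)/\delta}-e^{-\beta}$ and $v_k=v(x_k)$. On $[x-\delta,x+\delta]$, (20) gives
$$
a\sum_jc_{kj}(v_j-v_k)\ge(1-o(1))\,\frac{a\rho\beta^2}{3\delta^2}\,e^{\beta(x_k-x)/\delta}>\kappa_kv_k .
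$$
Consider $w_k=d_k-c_RD(x+\delta)v_k$. It is non-negative to the left of the interval, where $v\le0$. For small $c_R$ it is also non-negative on $[x+\delta,x+\delta+2]$, by the case already proved. At a negative minimum inside the interval we would have
$$
0\le a\sum_jc_{kj}(w_j-w_k)<\kappa_kw_k\le0,
$$
which is impossible. Thus $w\ge0$, and $D(x+\delta)\le C_RD(x)$. The other sign follows by reflection.

(b) Normalise $D(x_0)=1$. By (a), $D$ is bounded above and below on each window $|x-x_0|\le R\lambda$. There (18) and (20) give $(M-1)D=O(1/\rho)$.

Let $\tilde D$ be $D$ cut off outside the window. Start the random walk with transition operator $M$ at least $\lambda$ inside the window, and run it for $m=\lceil\delta\rho\rceil$ steps, with $\delta$ small and fixed. By Kolmogorov's inequality it leaves the window with probability $O(\delta)$. Stopping it on exit shows that $D=M^m\tilde D+O(\delta)$. The kernel of $M^m$ is unimodal with maximum $O(m^{-1/2})$, so
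$$
|D(x)-D(y)|\le C_R\big(\delta+\delta^{-1/2}|x-y|/\lambda\big).
$$
The rescaled functions are thus asymptotically equicontinuous. A subsequence converges locally uniformly to a positive continuous function $v$ on the line, and the error in (20) tends to zero.

Now multiply (18), written in the form (20), by $\rho(x_0)/\rho(x)$. Integrate against a smooth compactly supported function $\zeta(\tau)$, and transfer $M-1$ to $\zeta$. We have $2a\rho(x_0)(M-1)\zeta\to2\nu\zeta''$. The coefficient $\kappa_k$ agrees with $\kappa(x)$ except on a fraction $O(1/\rho)$ of the window. By Lemma 4, $\kappa$ averages to $2\nu+o(1)$ on each block, and $L\ll\lambda$. In the limit $\int v\zeta''=\int v\zeta$, so $v''=v$. Positivity and $v(0)=1$ give the stated form. ∎

*Proof of Theorem 2.* By Lemma 5(b), about every point sufficiently far from the ends, $D$ is approximated by $Ae^\tau+(1-A)e^{-\tau}$ times its value at that point. The accuracy and the bounded range of $\tau$ may be prescribed. Remove the two end pieces where this is not guaranteed, and choose such an $A(t)$ at each remaining point.

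Shifting the origin by $\tau$ multiplies $A/(1-A)$ by $e^{2\tau}$. So, for small $\varepsilon'$, there is $T_1$ such that $A(t)>\varepsilon'$ forces $A>1-\varepsilon'$ on $[t+T_1,t+2T_1]$. By iteration this holds for all larger $t$ up to the end piece.

Let the middle piece have length $T_1$ and start at the first point where $A>\varepsilon'$. Before it $A\le\varepsilon'$, and after it $A>1-\varepsilon'$. On these two intervals, $\ln D$ changes by $-\tau+O(\varepsilon')$ and $\tau+O(\varepsilon')$ respectively over any distance $\tau\le1$. Summation gives (5). On the middle piece $\ln D$ varies by a bounded amount.

Finally, suppose that no vortex ahead of the stretch slips, and take $k$ outside the end pieces. Then $\sum_jc_{ij}(d_j-d_i)\ge0$ for every $i\le k$. Apply the maximum principle to those labels $i\le k$ which are connected to $k$ by positive couplings. The maximum of $d$ over them and their partners is attained at a partner behind $x_k$, within distance 2 of it. By Lemma 5(a), $d_i\le Cd_k$ for all regular $i\le k$. The flank on which $d$ decreases with $t$ therefore has bounded length. We absorb it and the middle piece into the front end piece. ∎

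Two consequences are needed for the histograms.

First, suppose that a flank passes through a bin at position $t$, and extends at least one unit of level beyond it on both sides. By (4) and (5), its contribution to the bin is
$$
(h+O(\varepsilon))\,\frac{3t}{8a}. \tag{21}
$$
In all cases a flank or piece contributes $O(t)$, with a constant depending on $h$ and $T$.

Secondly, call an end of a stretch *active* if it borders a regular slipping vortex or the surface zone. The only other possible end is at $k\approx\mathcal L^{60}$. Consider an avalanche, or an increment with $\ln(1/\Delta)=O(\mathcal L)$. By (19) and the bound $d\le CF^2$, the level is $O(\mathcal L^5)$ at regular slipping vortices and throughout the surface zone. The same is true within bounded $t$-distance of an active end, provided $t>\mathcal L^{31}$. To see this, apply Lemma 5(a) up to distance $C$ from the nearer end, which is necessarily active, and then use (19).

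*Proof of Theorem 1.* Fix a small $\varepsilon$. There are $N$ avalanches, and $N$ is of order $F^3$. A given vortex slips $O(F^2)$ times in all, since it never recrosses an edge. Hence the first $K$ vortices slip in only $O(KF^2)$ avalanches.

Take $K=c_0F$ with $c_0$ small. At least $N/2$ avalanches then occur at forces above $F^{1/2}$ and have no slip among the first $K$ vortices. In each of them, Theorem 2 provides a flank starting at level $O(\mathcal L^5)$ and at $t\ge t_K-T$. This flank passes through every bin in the range
$$
\mathcal L^6\le s\le t_K/2=:c_1F^{1/2},
$$
and does so at $t\ge t_K/3$. So $\mathcal N(s)\ge cF^{7/2}$ throughout this range.

Three contributions to any such bin are therefore negligible.

- Avalanches at forces below $F^{1/2}$ give $O(F^3)$ records altogether.
- Vortices with $t\le\mathcal L^{31}$ give $O(F^3\mathcal L^{62})$ records.
- A flank adjoining an inactive end requires a slip among the first $\mathcal L^{60}$ vortices. There are $O(F^2\mathcal L^{60})$ such flanks. Each can meet the bin only at $t=O(F^{1/2})$, so together they give $O(F^{5/2}\mathcal L^{60})$ records.

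Consider the flanks adjoining active ends in the remaining avalanches. Apart from those confined to $t\le\mathcal L^{31}$, which we omit, they start at level $O(\mathcal L^5)$. Give each one that reaches level $s$ the weight $3t/8a$, evaluated where it first does so. Let $B(s)$ be the total weight. In our range $cF^{7/2}\le B(s)\le F^C$.

As $s$ increases, flanks drop out of this sum and none joins it. Between levels $s$ and $s+h$, a surviving flank changes its $t$ by $O(1)$, and $t\ge c\mathcal L^{30}$. Therefore
$$
B(s+h)\le\big(1+O(\mathcal L^{-30})\big)B(s).
$$
Summing over the bins and using the two bounds on $B$,
$$
\sum_s\big|\ln B(s+h)-\ln B(s)\big|=O(\mathcal L)+O(F^{1/2}\mathcal L^{-30})=o(F^{1/2}).
$$
For any fixed multiple $T'$ of $h$, all but $o(F^{1/2})$ of the bins thus satisfy $B(s+h)\sim B(s\pm T')\sim B(s)$.

Take such a bin, with $T'$ large compared with the variation of the level on a middle piece. By (21), the flanks reaching level $s+T'$ contribute $(h+O(\varepsilon))B(s)$ to it. Every other record not already discarded comes from a flank that ends between levels $s-T'$ and $s+T'$, or from a middle piece next to such a flank. These flanks have total weight at most
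$$
B(s-T')-(1-o(1))B(s+T')=o(B(s)).
$$
Hence $\mathcal N(s)=(h+O(\varepsilon))B(s)$. It follows that $\mathcal N(s+h)/\mathcal N(s)=1+O(\varepsilon)$ outside $o(F^{1/2})$ bins. Since $\varepsilon$ is arbitrary, (3) follows. ∎

*Proof of Theorem 3.* Increments at forces below $F^{1/2}$ give $O(F^2/\Delta)$ records. The whole history contains $O(N\Lambda)=O(F^5)$ slips and entries. The later increments containing any of these have $O(F^5)$ quiet stretches in all. Each stretch contributes $O(F^{3/2})$ records to a bin, as do the irregular vortices of one increment. These increments therefore contribute $O(F^{13/2})=o(F^{5/2}/\Delta)$, and may be kept or deleted.

Every other increment, at a force $F_1$ say, has a single flank. By Theorem 4 it starts at $t\sim t_F(F_1/F)^{3/2}$, and its initial level is $O(\mathcal L^5)$. By (5) and (21), the increment contributes
$$
\frac{3h}{8a}\max\big(t_F(F_1/F)^{3/2}-s,\,0\big)+O(\varepsilon F^{3/2})
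$$
to the bin. All but a fraction $o(1)$ of the increments are of this kind. Their sum is a Riemann sum of mesh $\Delta$, and
$$
\int_{z^{2/3}}^1(y^{3/2}-z)\,dy=\tfrac25-z+\tfrac35z^{5/3}.
$$
Putting $z=s/t_F$ and letting $\varepsilon\to0$ gives (7). ∎

To summarise, both observations of [2] become exact at large $F$, for different reasons. The profile is parabolic because the force jumps at the two edges of a well hold a mean force $1/2a$, whatever the density. The exponent is $-1$ because a disturbance decays exponentially through the vortices that do not slip, so that neighbouring intervals of $\ln d$ contain almost equal numbers of vortices. By Theorem 3 the same exponent is obtained from increments in which nothing slips or enters. For $a=\xi=1$ and $F=3$, (8) gives $N\approx88/\nu$. The 192 vortices of [2] would correspond to $\nu\approx0.46$, which is compatible with the bound $\nu\le1/2$ for non-overlapping wells, although $\nu$ is not stated there.

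The analysis has several limits. It is asymptotic, the powers of $\ln F$ have not been optimised, and it gives no error estimate at $F=3$. When all the entries of an increment are lumped together, Theorem 2 still applies, but we have found the pooled histogram only for the small increments of Theorem 3. We have not determined the statistics of the set of slipping vortices, which may have critical properties of its own. Finally, the proofs use the one-dimensional ordering, the convexity of the wells and the force jumps at their edges. They do not cover the sinusoidal wells also simulated in [2], or plastic flow in two dimensions.
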